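\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Separation of variables in bi-cofactor systems\\ with an arbitrary pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Newton systems of bi-cofactor form in $\mathbf{R}^{n}$ with no
assumption on the roots of $\det(G+\xi\tilde G)$. For every pair $G,\tilde G$ we
give explicit coordinates, block separation relations and all admissible forces.
Each system reduces by quadratures to smaller Newton systems, whose dimensions
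are read from a constant symmetric pencil of order $n+1$. All systems with given
$G,\tilde G$ are integrable exactly when the rank of this pencil never drops
below $n-1$, and in that case we write down a complete integral of the
Hamilton-Jacobi equations. The reduction is also proved on arbitrary
pseudo-Riemannian manifolds.
\end{abstract}

\bigskip AMS 2020 Classification: 70H06, 70H20, 37J35, 37J30

\section{Introduction}

Bi-cofactor systems \cite{RML,Lu} are Newton equations, in general not
potential, that have two quadratic integrals built from matrices $G(q)$ and
$\tilde G(q)$. Marciniak and B\l aszak \cite{MB} separated them under the
assumption that $\det(G+\xi\tilde G)$ has $n$ functionally independent roots.
Rauch-Wojciechowski and Waksj\"o \cite{RW} gave a direct proof under the same
assumption, and the theory was carried over to curved spaces in \cite{CS,Be}.

Several degenerate situations have been treated since. Driven cofactor systems
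were studied in \cite{LR,SW}. When $L=-G\tilde G^{-1}$ is diagonalizable,
multiple roots lead to the warped products of Rajaratnam and McLenaghan
\cite{RM}. When $L$ has one Jordan block for each eigenvalue, the quadratic
integrals remain independent; see \cite{To,BKM1} and the non-diagonal St\"ackel
constructions of \cite{BKM2,BKM3}. For general $L$, Bolsinov and Matveev
\cite{BM} and Boubel \cite{Bo} found local normal forms of the underlying
metrics.

In this paper the assumption on the roots is removed altogether. We obtain the
following results.
\begin{itemize}
\item For every pair $G,\tilde G$ we find the adapted coordinates, the
separation relations and all the forces (Theorem \ref{main}). This includes
constant roots with any number of Jordan blocks of any sizes, and singular
pencils, for which every non-constant root is double.
\item Every system reduces by quadratures to \emph{core systems}, one for each
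constant root. The dimension of a core is the geometric multiplicity of the
root, which may be far smaller than the algebraic one (Theorem \ref{core}). This
holds on curved spaces too (Theorem \ref{curved}).
\item A rank condition decides whether all systems with given $G,\tilde G$ are
integrable (Theorem \ref{sharp}). If it holds, there is an explicit complete
integral (Corollary \ref{HJ}). If it fails, some system with a rational force is
not meromorphically integrable. The condition therefore cannot be weakened.
\end{itemize}
For diagonalizable $L$, Theorem \ref{main} recovers the decompositions of
\cite{MB,RW,RM}. In general the existence of some block coordinates for the
kinetic part follows from \cite{BM}, and Liouville integrability under the rank
condition follows from \cite{To} once the Jordan form of $L$ is known. To my
knowledge, the explicit solution for all pencils, the reduction to cores and the
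converse part of the criterion are new.

Section 2 collects the algebraic tools. Section 3 recalls bi-cofactor systems
and writes them in homogeneous coordinates. Section 4 contains the separation
theorem, and Section 5 its consequences for integrability. Section 6 gives
examples.

All data are real analytic and are complexified when needed, so coordinates may
be complex. Except in Theorem \ref{sharp}(b), we work near a generic point.
``By quadratures'' allows algebraic operations, differentiation, integration and
inversion of functions.

\section{Symmetric pencils and functions of a nilpotent variable}

For a Laurent series in $\ep$ we write $[\,\cdot\,]_-$ for the principal part
and $\Res$ for the residue. Whenever a number $a$ is fixed, $\ep=\xi-a$. Let
$\mathcal J_r=\mathbf C[\ep]/(\ep^r)$.

Let $B_\xi=B+\xi\tilde B$ be a pencil of symmetric matrices of order $n+1$,
regarded as maps from covectors to vectors. Assume that $\tilde B$ has the
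largest rank in the pencil and that this rank is at least $n$. Put
\[
\nu_a=n-\rank B_a ,
\]
and call $a\in\mathbf C$ \emph{exceptional} if $\nu_a>0$. By the
Weierstrass-Kronecker classification \cite{Th}, there are two cases.

\medskip\noindent\textbf{(R) Regular pencils}, $\rank\tilde B=n+1$. We identify
covectors with vectors by $\langle x,y\rangle=x^T\tilde B^{-1}y$. Then
$B_\xi=\xi-A$ with $A$ self-adjoint. The root subspaces of $A$ are mutually
orthogonal. The one belonging to the eigenvalue $a$ is
$\bigoplus_{j=0}^{\nu_a}\mathcal J_{r_j}$ with $r_0\ge r_1\ge\ldots$, and on it
\begin{equation}
A=a+\ep,\qquad \langle x,y\rangle=\Res\sum_j\ep^{-r_j}x_jy_j .\label{nf}
\end{equation}
The label $a$ on $r_j$ and $x_j$ is suppressed. The resolvent
$R_\xi=(\xi-A)^{-1}$ satisfies
\begin{equation}
\langle R_\xi x,y\rangle=\sum_a\Big[\sum_j\ep^{-r_j}x_jy_j\Big]_- .\label{res}
\end{equation}
Let $m(\xi)=\prod_a(\xi-a)^{r_0}$ be the minimal polynomial of $A$, and put
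\[
d=\deg m-1,\qquad m_a=m/(\xi-a)^{r_0},\qquad\delta_j=\ep^{r_0-r_j},\qquad e=1 .
\]

\noindent\textbf{(S) Singular pencils}, $\rank\tilde B=n$. There is exactly one
Kronecker block, of some order $2d+1$ with $d\geq0$. Let $\mathcal P_d$ be the
space of polynomials in $z$ of degree at most $d$. Vectors are triples
$x=(u,\psi,y)\in\mathcal P_d\oplus\mathcal P_{d-1}^*\oplus\mathcal Y$, covectors
are triples
$(\theta,b,\eta_0)\in\mathcal P_d^*\oplus\mathcal P_{d-1}\oplus\mathcal Y$, and
\begin{equation}
B_\xi(\theta,b,\eta_0)=\big((\xi-z)b,\ \theta((\xi-z)\,\cdot\,),\ (\xi-A)\eta_0\big).
\label{kron}
\end{equation}
The space $\mathcal Y$ carries a scalar product and an operator $A$ as in
(\ref{nf}) and (\ref{res}). The components of $y$ belonging to $a$ are now
numbered $x_1,\ldots,x_{\nu_a}$. We put
\[
x_0=u(a+\ep),\qquad m_a=1,\qquad\delta_j=0,\qquad e=2 .
\]

In both cases let $c(\xi)=\prod_a(\xi-a)^{r_1+\cdots+r_{\nu_a}}$, so that
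$ed+\deg c=n$. For a real pencil the normal form can be chosen so that, for real
$x$, the polynomial $u$ is real, components belonging to non-real conjugate
eigenvalues are conjugate, and each component belonging to a real eigenvalue is
real or purely imaginary \cite{Th}.

The next lemma is a version of Boubel's description of nilomorphic functions
\cite{Bo}. An analytic function of elements of $\mathcal J_r$ is understood
through its Taylor expansion in $\ep$.

\begin{lemma}\label{nil}
Let $V$ be an analytic function of
$\zeta\in\bigoplus_{j=1}^{\nu}\mathcal J_{r_j}$ whose values are principal parts
of bounded order. Then $dV(\ep v)=[\ep\,dV(v)]_-$ for all $v$ if and only if,
locally,
\begin{equation}
V=\Big[\sum_{s\ge1}\ep^{-s}w_s(\zeta)\Big]_- ,\label{V}
\end{equation}
where $w_s$ is an analytic function of those $\zeta_j$ for which $r_j\ge s$.
\end{lemma}

\begin{proof}
Each term of (\ref{V}) is well defined and satisfies the condition by the chain
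rule. Conversely, let $w\ep^{-s}$ be the most singular term of $V$. The
condition gives $dw(\ep v)=0$, so $w$ depends only on the values $\zeta_j(0)$.
If $v\in\mathcal J_{r_j}$, then $[\ep^{r_j}dV(v)]_-=0$, so $dw(v)=0$ whenever
$r_j<s$. Subtract $[\ep^{-s}w(\zeta)]_-$ from $V$ and use induction on $s$.
\end{proof}

\begin{lemma}\label{jets}
Let $\partial_\tau y=Y(y,\tau,\ep)$ be an analytic system whose general solution
for $\ep=0$ is known. Then all Taylor coefficients in $\ep$ of its solutions are
found by quadratures.
\end{lemma}

\begin{proof}
The coefficient of $\ep^s$, $s\geq1$, solves the variational equation of the
system with $\ep=0$, with an inhomogeneous term made of lower coefficients. The
derivative of the general solution with respect to the initial data is a
fundamental matrix, so variation of constants applies.
\end{proof}

\section{Bi-cofactor systems in homogeneous coordinates}

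A bi-cofactor system in $\mathbf R^n$, $n\geq2$, has the form
\begin{equation}
\ddot q=M(q)=-\tfrac12(\cof G)^{-1}\nabla k=-\tfrac12(\cof\tilde G)^{-1}\nabla\tilde k .
\label{sys}
\end{equation}
Here $G=\alpha qq^T+\beta q^T+q\beta^T+\gamma$ with constant $\alpha$, $\beta$,
$\gamma=\gamma^T$, and $\tilde G$ has the same form. The two matrices are
linearly independent and generically invertible. Put
\[
G_\xi=G+\xi\tilde G,\quad D_\xi=\det G_\xi,\quad\tilde D=\det\tilde G,\quad
L=-G\tilde G^{-1},\quad\chi=D_\xi/\tilde D .
\]
Thus $\chi(\xi)=\det(\xi-L)$. We use two known facts \cite{Lu,CS,Be}, neither of
which needs a condition on the roots of $\chi$.

First, there is a polynomial $k_\xi=k+\cdots+\tilde k\xi^{n-1}$ with
$\nabla k_\xi=-2\cof(G_\xi)M$, and
\[
E_\xi=\sum_{i=0}^{n-1}E_i\xi^i=T_\xi+k_\xi,\qquad T_\xi=p^T\cof(G_\xi)p,\qquad p=\dot q,
\]
is an integral of motion. In particular, $G$ and $\tilde G$ may be replaced by
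any other two independent invertible members of the pencil.

Second, in the momenta $\eta=\tilde G^{-1}p$ and the time $\tau$ given by
$dt=\tilde D\,d\tau$, the system is canonical with Hamiltonian $\frac12H$, where
$H=E_{n-1}$. The functions $E_i$ are in involution.

The equation for $k_\xi$ reads $(\xi-L^*)dk_\xi=\chi\,d\tilde k$. Comparing
degrees and leading coefficients, we see that the systems (\ref{sys}) correspond
exactly to the polynomials $k_\xi$ of degree at most $n-1$ with
\begin{equation}
(\xi-L^*)\,dk_\xi\equiv0\pmod{\chi(\xi)} .\label{fund}
\end{equation}
Adding a polynomial with constant coefficients to $k_\xi$ does not change $M$.

Following the projective approach of Albouy \cite{Al}, we set
\begin{equation}
B=\begin{pmatrix}\gamma&-\beta\\-\beta^T&\alpha\end{pmatrix},\qquad
x=\begin{pmatrix}q\\1\end{pmatrix},\label{B}
\end{equation}
define $\tilde B$ likewise, and extend $\eta$ to $(\eta,-q^T\eta)$, so that
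$\eta(x)=0$. Tangent vectors are vectors of length $n+1$ taken modulo $x$. Since
$G=(I,-q)B(I,-q)^T$, the velocity $p$ is represented by $v=\tilde B\eta$, and
$Lv=-B\eta$ modulo $x$. Moreover,
\begin{equation}
D_\xi=-\det\begin{pmatrix}B_\xi&x\\x^T&0\end{pmatrix},\qquad
T_\xi=\det\begin{pmatrix}B_\xi&x&v\\x^T&0&0\\v^T&0&0\end{pmatrix}.\label{bord}
\end{equation}
These formulas are clear at $q=0$, and a translation of $q$ is a unimodular
change of $x$.

The scaling $(x,\eta)\mapsto(sx,\eta/s)$ preserves $T_\xi$, $\chi$, $L$ and the
form $\eta(dx)$, so $x$ may be normalized in any way. A linear change of $x$
multiplies $D_\xi$ and $T_\xi$ by one and the same constant. We absorb such
constants by rescaling $k_\xi$ and $\tau$.

Since $G_\xi$ is generically invertible, $B_\xi$ has generic rank at least $n$.
Replacing $\tilde G$ by a generic real member of the pencil if necessary, we
assume that $\tilde B$ has the largest rank. Then Section 2 applies.

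\section{Separation of variables}

We first define the coordinates. In case (R) put
\[
u(\xi)=m(\xi)\,\langle R_\xi x,x\rangle/\langle x,x\rangle .
\]
In case (S) normalize $x$ so that its component $u$ is monic of degree $d$. In
both cases let $\lambda_1,\ldots,\lambda_d$ be the roots of $u$. For each
exceptional $a$ put
\[
\zeta_j=x_j/x_0\in\mathcal J_{r_j},\qquad j=1,\ldots,\nu_a .
\]
Each $\zeta_j$ stands for its $r_j$ coefficients, which are rational functions
of $q$. In case (S) we also need the functions $\sigma_1,\ldots,\sigma_d$ given
by
\begin{equation}
\sigma_i^2=\frac{Q_{\lambda_i}(x)}{u'(\lambda_i)^2},\qquad
Q_\xi(u,\psi,y)=2\psi\Big(\frac{u(z)-u(\xi)}{\xi-z}\Big)+\langle R_\xi y,y\rangle .
\label{sigma}
\end{equation}
The conjugate momenta $\mu_i$, $\kappa_i$ and $\omega_j\in\mathcal J_{r_j}$ are
defined by
\begin{equation}
\eta(dx)=\sum_i\mu_i\,d\lambda_i+\sum_i\kappa_i\,d\sigma_i
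+\sum_a\Res\sum_{j\geq1}\ep^{-r_j}\omega_j\,d\zeta_j ,\label{liou}
\end{equation}
where $\sigma$ and $\kappa$ are absent in case (R). Finally, for each
exceptional $a$ let
\begin{gather*}
S=1+\sum_{j\ge1}\delta_j\zeta_j^2,\qquad J=\sum_{j\ge1}\delta_j\zeta_j\omega_j,\\
K_a=\Big[S\Big(\sum_{j\ge1}\ep^{-r_j}\omega_j^2+\ep^{-r_0}J^2\Big)\Big]_- .
\end{gather*}
In case (S) we have $S=1$ and the term with $J$ is absent. The principal part
$K_a$ does not depend on the representatives chosen for $\zeta_j$ and
$\omega_j$.

\begin{theorem}\label{main}
For every pair $G,\tilde G$ we have $\chi=c\,u^e$, and the functions $\lambda$,
$\zeta$ (together with $\sigma$ in case (S)) are local coordinates. Let
$F(\xi)=E_\xi/c(\xi)$. For every system (\ref{sys}), with a suitable choice of
the additive constants in $k_\xi$, the following relations hold. In case (R),
\begin{equation}
F(\lambda_i)=-4m(\lambda_i)\mu_i^2+g_i(\lambda_i).\label{sepR}
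\end{equation}
In case (S),
\begin{equation}
F(\lambda_i)=\kappa_i^2+g_i(\lambda_i),\qquad
F'(\lambda_i)=\frac{2\kappa_i\mu_i+h_i(\lambda_i)}{\sigma_i}+g_i'(\lambda_i).\label{sepS}
\end{equation}
In both cases, at each exceptional $a$,
\begin{equation}
[F/m_a]_-=K_a+V_a,\qquad V_a=\Big[\sum_{s=1}^{r_1}\ep^{-s}w_s(\zeta)\Big]_- .\label{sepa}
\end{equation}
Here $g_i$ and $h_i$ are functions of one variable, and $w_s=w_s^a$ is a
function of those $\zeta_j$ for which $r_j\ge s$. Conversely, for arbitrary
functions $g_i,h_i,w_s^a$ these relations determine $E_\xi$ and define a
bi-cofactor system.
\end{theorem}

\begin{remark}\rm
The hypothesis of \cite{MB} holds exactly when the pencil is regular and has no
exceptional points. Then only (\ref{sepR}) remains, and the coefficient of
$\mu_i^2$ is $-4\det B_{\lambda_i}$. It is the same function for all $i$, as
conjectured in \cite{MB}; compare the coordinates studied in \cite{RW}.

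This formula needs no normalization of $\tilde B$. At a simple root $\lambda$
the matrix $C=\cof G_\lambda$ has rank one. With
$N=(\alpha+\lambda\tilde\alpha)q+\beta+\lambda\tilde\beta$ we have
$\det B_\lambda=-N^TCN$, and the momentum of \cite{MB} equals
$\mu=\frac12N^TCp/N^TCN$. Hence $p^TCp=-4\mu^2\det B_\lambda$.
\end{remark}

\begin{remark}\rm
The proof shows that $L$ has Jordan blocks of sizes $r_1,\ldots,r_{\nu_a}$ at
$a$ and one block of size $e$ at each $\lambda_i$. The Nijenhuis tensor of
\cite{MB} is block triangular with $L$ as a diagonal block. So diagonal
Darboux-Nijenhuis coordinates do not exist once one of these sizes exceeds $1$.
\end{remark}

\begin{corollary}\label{HJ}
Suppose that $\nu_a\le1$ for all $a$. Let $\mathcal E_0,\ldots,\mathcal E_{n-1}$
be generic constants and put $F=\sum_i\mathcal E_i\xi^i/c(\xi)$. Then the
Hamilton-Jacobi equations $E_i=\mathcal E_i$ have the complete integral
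$W=\sum_iW_i+\sum_aW_a$, where
\begin{align*}
W_i&=\int^{\lambda_i}\sqrt{\frac{g_i-F}{4m}}\;d\xi&&\text{in case (R)},\\
W_i&=\sigma_i\sqrt{F(\lambda_i)-g_i(\lambda_i)}
-\int^{\lambda_i}\frac{h_i\,d\xi}{2\sqrt{F-g_i}}&&\text{in case (S)},
\end{align*}
and, for exceptional $a$,
\[
W_a=\Res\;\ep^{-r_1}\int^{\zeta_1}
\Big(\ep^{r_1}\frac{F(a+\ep)}{m_a(a+\ep)}-\sum_{s=1}^{r_1}\ep^{r_1-s}w_s(z)\Big)^{1/2}
\frac{dz}{1+\delta_1z^2}.
\]
\end{corollary}

\begin{proof}
The derivatives of $W_i$ satisfy (\ref{sepR}) or (\ref{sepS}) by substitution.
For $\nu_a=1$ we have $K_a=[\ep^{-r_1}S^2\omega_1^2]_-$. By (\ref{liou}), the
momentum $\omega_1$ generated by $W_a$ is the integrand at $z=\zeta_1$, so
(\ref{sepa}) holds. The relations determine $E_\xi$, hence
$E_i(q,\partial W/\partial q)=\mathcal E_i$. Differentiating this identity in
$\mathcal E$ shows that both $\partial E/\partial\eta$ and
$\partial^2W/\partial q\,\partial\mathcal E$ are invertible.
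\end{proof}

We prove Theorem \ref{main} in three lemmas. The first two deal with the kinetic
part. They also establish the formulas
\begin{equation}
L^*d\lambda_i=\lambda_i\,d\lambda_i,\quad
L^*d\sigma_i=\lambda_i\,d\sigma_i+\sigma_i\,d\lambda_i,\quad
L^*d\zeta_j=(a+\ep)\,d\zeta_j .\label{L}
\end{equation}

\begin{lemma}\label{lemR}
In case (R), $\chi=cu$, the functions $\lambda,\zeta$ are coordinates, and
(\ref{L}) holds. The function $T_\xi/c$ satisfies (\ref{sepR}) and (\ref{sepa})
with $g_i=0$ and $V_a=0$.
\end{lemma}

\begin{proof}
Normalize $\langle x,x\rangle=1$. Then $\eta=\langle v,\cdot\rangle$,
$\langle x,v\rangle=0$, and $Lv=Av$ modulo $x$. Taking Schur complements in
(\ref{bord}) we get $D_\xi=mc\langle R_\xi x,x\rangle=cu$ and
\begin{equation}
T_\xi/c=m\big(\langle R_\xi x,x\rangle\langle R_\xi v,v\rangle-\langle R_\xi x,v\rangle^2\big),
\label{gram}
\end{equation}
an expression familiar from the Neumann problem \cite{Mo}.

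For each eigenvalue $a$ put
$(x,y)_a=\sum_{j\ge0}\delta_jx_jy_j\in\mathcal J_{r_0}$. By (\ref{res}),
\[
u/m=\sum_a[\ep^{-r_0}(x,x)_a]_-,\qquad (x,x)_a=x_0^2S,
\]
where $S=1$ if $\nu_a=0$. So the monic polynomial $u$ and the $\zeta_j$ can be
prescribed freely, and they determine each $x_0$ up to sign. Hence
$\lambda,\zeta$ are local coordinates.

Let $\lambda=\lambda_i$. Differentiating $\langle R_\lambda x,x\rangle=0$ shows
that $d\lambda$ is proportional to $\langle R_\lambda x,\cdot\rangle$. We have
$\langle R_\lambda x,Av\rangle=\lambda\langle R_\lambda x,v\rangle$, because
$\langle x,v\rangle=0$. Also $d\zeta_j(v)=(x_0v_j-x_jv_0)/x_0^2$, which is
multiplied by $a+\ep$ when $v$ is replaced by $Av$. This proves (\ref{L}).

The vector $R_\lambda x$ annihilates every $d\zeta_j$, and the resolvent
identity gives
\[
\langle R_\xi x,R_\lambda x\rangle=-\frac{\langle R_\xi x,x\rangle}{\xi-\lambda}
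=\frac{\partial(u/m)}{\partial\lambda}.
\]
Hence $\partial x/\partial\lambda=\frac12R_\lambda x$ and
$\mu_i=\frac12\langle R_\lambda x,v\rangle$. Setting $\xi=\lambda$ in
(\ref{gram}) gives (\ref{sepR}).

Now fix an exceptional $a$. On its root subspace let
$\hat v=v-x\,(x,v)_a/(x,x)_a$, so that $(x,\hat v)_a=0$. Vary only the $\zeta_j$
that belong to $a$. Then $(x,dx)_a=0$ and $dx_j=x_0\,d\zeta_j+x_j\,dx_0/x_0$.
Therefore
\[
\eta(dx)=\Res\ep^{-r_0}(\hat v,dx)_a=\Res\sum_{j\ge1}\ep^{-r_j}x_0\hat v_j\,d\zeta_j .
\]
Thus $\omega_j=x_0\hat v_j$, and $(x,\hat v)_a=0$ gives $x_0\hat v_0=-J$. Since
$\ep^{r_0}\langle R_\xi x,y\rangle\equiv(x,y)_a$ modulo $\ep^{r_0}$, formula
(\ref{gram}) yields
$[T_\xi/(cm_a)]_-=[\ep^{-r_0}(x,x)_a(\hat v,\hat v)_a]_-=K_a$.
\end{proof}

\begin{lemma}\label{lemS}
In case (S), $\chi=cu^2$, the functions $\lambda,\sigma,\zeta$ are coordinates,
and (\ref{L}) holds. The function $\Phi=T_\xi/c$ satisfies (\ref{sepS}) and
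(\ref{sepa}) with $g_i=h_i=0$ and $V_a=0$.
\end{lemma}

\begin{proof}
For generic $\xi$ the kernel of (\ref{kron}) is spanned by the covector
$x\mapsto u(\xi)$. Deleting the row and the column of the constant term of $u$
leaves the minor $\pm c(\xi)$. Hence, after absorbing the sign,
$D_\xi=x^T\cof(B_\xi)x=cu^2$ and $\tilde D=1$.

The functions $\lambda$ and $\zeta$ determine $u$ and $y=u(A)\zeta$. The
polynomials $u(z)/(z-\lambda_i)$ form a basis of $\mathcal P_{d-1}$, so the
$\sigma_i$ then determine $\psi$ by (\ref{sigma}). Thus we have coordinates.

In this proof a dot denotes the derivative along $v$ at fixed $\xi$. Let
$\mathsf g$ be the metric $\tilde G^{-1}$, so that $\eta=\mathsf g(v,\cdot)$ and
$T_\xi/D_\xi=\mathsf g((\xi-L)^{-1}v,v)$. This number equals $\bar\eta(v)$, where
$\bar\eta(x)=0$ and $B_\xi\bar\eta=v-sx$ for some scalar $s$. Applying the kernel
covector gives $s=\dot u(\xi)/u(\xi)$. By (\ref{kron}) and (\ref{sigma}),
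$\bar\eta(B_\xi\bar\eta)=Q_\xi(B_\xi\bar\eta)$. Hence
\begin{equation}
\frac{\Phi}{u^2}=\mathsf g((\xi-L)^{-1}v,v)=Q_\xi\Big(v-\frac{\dot u(\xi)}{u(\xi)}\,x\Big).
\label{Phi}
\end{equation}
This function of $\xi$ vanishes at infinity, so it is the sum of its principal
parts. We compute them.

Let $\lambda=\lambda_i$ and $\sigma=\sigma_i$. Put $\hat u=u/(\xi-\lambda)$,
$\hat x=x/\hat u(\xi)$ and $\Theta(\xi)=Q_\xi(\hat x)$. The argument of $Q_\xi$
in (\ref{Phi}) equals
$\hat u\,\big(\dot{\hat x}+\dot\lambda\hat x/(\xi-\lambda)\big)$. From
$\Theta(\lambda)=\sigma^2$ we get
$\dot\Theta(\lambda)+\Theta'(\lambda)\dot\lambda=2\sigma\dot\sigma$. Therefore,
near $\lambda$,
\begin{equation}
\frac{\Phi}{u^2}=\hat u(\xi)^2\Big(\frac{\sigma^2\dot\lambda^2}{(\xi-\lambda)^2}
+\frac{2\sigma\dot\sigma\dot\lambda}{\xi-\lambda}\Big)+O(1).\label{pole}
\end{equation}
Next, $u(\xi)\dot y-\dot u(\xi)y$ differs from
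$u(A)\dot y-\dot u(A)y=u(A)^2\dot\zeta$ by $(\xi-A)$ times a polynomial. So
\begin{equation}
\Phi=\langle R_\xi\,u(A)^2\dot\zeta,\,u(A)^2\dot\zeta\rangle+\text{polynomial},\label{polea}
\end{equation}
and the principal parts of $\Phi/u^2$ at the exceptional points add up to
$\langle R_\xi u(A)^2\dot\zeta,\dot\zeta\rangle$.

Let $\Delta_i$ and $\Delta_i'$ be the values of $\hat u^2$ and of its derivative
at $\lambda_i$. The coefficients of $\xi^{-1}$ and $\xi^{-2}$ in the expansion
of (\ref{Phi}) at infinity are
\begin{align*}
\mathsf g(v,v)&=\sum_i\mathsf g_i+\langle u(A)^2\dot\zeta,\dot\zeta\rangle,\qquad
\mathsf g_i=2\Delta_i\sigma_i\dot\sigma_i\dot\lambda_i+\Delta_i'\sigma_i^2\dot\lambda_i^2,\\
\mathsf g(Lv,v)&=\sum_i\big(\lambda_i\mathsf g_i+\Delta_i\sigma_i^2\dot\lambda_i^2\big)
+\langle Au(A)^2\dot\zeta,\dot\zeta\rangle .
\end{align*}
Since $L$ is self-adjoint, these two forms give (\ref{L}). The first one gives
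the momenta
\[
\kappa_i=\Delta_i\sigma_i\dot\lambda_i,\qquad
\mu_i=\Delta_i\sigma_i\dot\sigma_i+\Delta_i'\sigma_i^2\dot\lambda_i,\qquad
\omega=u(A)^2\dot\zeta .
\]
Now (\ref{pole}) yields $\Phi(\lambda_i)=\kappa_i^2$ and
$\Phi'(\lambda_i)=2\kappa_i\mu_i/\sigma_i$. Finally, (\ref{polea}) and
(\ref{res}) yield $[\Phi]_-=K_a$.
\end{proof}

\begin{lemma}\label{lemV}
A polynomial $k_\xi$ of degree at most $n-1$ solves (\ref{fund}) if and only if,
after addition of a constant polynomial, $f=k_\xi/c$ satisfies
(\ref{sepR})--(\ref{sepa}) with all momenta equal to zero.
\end{lemma}

\begin{proof}
Condition (\ref{fund}) can be tested separately at each root of $\chi$.

Let $\lambda=\lambda_i$, $\Lambda=L^*-\lambda$, $f_0=f(\lambda)$ and
$f_1=f'(\lambda)$. Then $df|_{\xi=\lambda}=df_0-f_1\,d\lambda$. By (\ref{L}) the
kernel of $\Lambda$ is spanned by $d\lambda$. So $(\xi-L^*)df$ vanishes at
$\lambda$ exactly when $f_0=g_i(\lambda)$ for some function $g_i$.

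In case (S) the $\xi$-derivative must vanish at $\lambda$ as well. This means
\[
\Lambda\,df_1=(g_i'-f_1)\,d\lambda .
\]
It implies $\Lambda^2df_1=0$, so $f_1$ depends only on $\lambda$ and $\sigma_i$.
The equation then reads $\partial(\sigma_if_1)/\partial\sigma_i=g_i'$, and its
general solution is $f_1=g_i'+h_i(\lambda)/\sigma_i$.

At an exceptional $a$ let $V=[f/m_a]_-$. Condition (\ref{fund}) says that
$(\xi-L^*)dV$ has no pole, that is,
\[
dV((L-a)v)=[\ep\,dV(v)]_- .
\]
Multiplication by $\ep$ is nilpotent on principal parts of bounded order, while
$L-a$ is invertible on the other root subspaces of $L$. So $V$ depends only on
the $\zeta_j$ that belong to $a$, and Lemma \ref{nil} applies. The $w_s$ with
$s>r_1$ are constants. By Hermite interpolation they can be removed, for all $a$
at once, by adding a constant polynomial to $k_\xi$.
\end{proof}

Adding the kinetic and potential parts gives (\ref{sepR})--(\ref{sepa}). These
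relations prescribe $E_\xi$ modulo $\chi$, so they determine a unique polynomial
of degree at most $n-1$. Together with Lemma \ref{lemV} this gives the converse
statement and completes the proof of Theorem \ref{main}.

\section{Reduction and integrability}

The block (\ref{sepa}) has $r_1+\cdots+r_{\nu_a}$ degrees of freedom but only
$r_1$ integrals. We now show that only $\nu_a$ of these degrees of freedom can
obstruct integration. Put
\[
\varphi_j=\sum_{s\le r_j}\ep^{r_j-s}\frac{\partial w_s}{\partial\zeta_j},\qquad
M_j^a(\zeta,\ep)=-\frac1{2S}\Big(\varphi_j+\zeta_j\sum_{l\ge1}\delta_l\zeta_l\varphi_l\Big).
\]
The linear forms $\ell_j(x)=x_j|_{\ep=0}$, $j=0,\ldots,\nu_a$, are a basis of
$\ker B_a$.

\begin{theorem}\label{core}
For each exceptional $a$, the fractional linear functions $Z_j=\ell_j/\ell_0$ of
$q$ satisfy the closed Newton system
\begin{equation}
\frac{d^2Z_j}{dt_a^2}=M_j^a(Z,0),\quad j=1,\ldots,\nu_a,\qquad
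dt_a=\mathrm{const}\cdot\frac{dt}{\ell_0(q,1)^2}.\label{coreeq}
\end{equation}
Once the general solutions of these core systems are known, (\ref{sys}) is
solved by quadratures.
\end{theorem}

\begin{proof}
The function $H$ is the sum of the finite residues of $E_\xi/\chi=F/u^e$. With
$\rho_a=u^e/m_a$, Theorem \ref{main} gives
\begin{equation}
H=H_0(\lambda,\sigma,\mu,\kappa)+\sum_a\Res\frac{K_a+V_a}{\rho_a}.\label{H}
\end{equation}
By (\ref{sepa}), each $K_a+V_a$ is a constant of motion. So
$\lambda,\sigma,\mu,\kappa$ obey the Hamilton equations of (\ref{H}) with these
quantities frozen. When the principal parts of $F$ are fixed, its polynomial
part still contains $ed$ free constants. As in Corollary \ref{HJ}, $\sum_iW_i$
is then a complete integral of the frozen system. Thus $\lambda$, $\sigma$ and
all $\rho_a$ become known functions of $\tau$.

Fix $a$ and write $\rho=\rho_a$. By (\ref{liou}), the remaining Hamilton
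equations are, modulo $\ep^{r_j}$,
\begin{equation}
\begin{split}
\rho\,\partial_\tau\zeta_j&=S(\omega_j+\zeta_jJ),\\
\rho\,\partial_\tau\omega_j&=-\zeta_j\Big(\sum_l\delta_l\omega_l^2+J^2\Big)-SJ\omega_j-\tfrac12\varphi_j .
\end{split}\label{ham}
\end{equation}
This holds for any representatives of $\zeta_l$ and $\omega_l$, because $H$ does
not depend on them. It is therefore enough to solve (\ref{ham}) exactly in power
series in $\ep$ and then to truncate.

From (\ref{ham}) we obtain
\[
\rho\,\partial_\tau J=\sum_l\delta_l\omega_l^2+J^2-SJ^2-\tfrac12\sum_l\delta_l\zeta_l\varphi_l .
\]
For $P_j=\omega_j+\zeta_jJ$ the terms quadratic in the momenta cancel, and
(\ref{ham}) becomes
\[
\rho\,\partial_\tau\zeta_j=SP_j,\qquad\rho\,\partial_\tau P_j=SM_j^a(\zeta,\ep).
\]
At $\ep=0$ this is (\ref{coreeq}) with $dt_a=(S/\rho)|_{\ep=0}\,d\tau$. In both
cases (R) and (S) we have $\rho=\mathrm{const}\cdot S\ell_0^2/\tilde D$ at
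$\ep=0$, which gives the stated form of $dt_a$.

Given $Z(t_a)$, the relation $\int dt_a/S=\int d\tau/\rho$ at $\ep=0$ determines
$t_a(\tau)$. Lemma \ref{jets} gives the higher coefficients of $\zeta$. Finally
$t=\int\tilde D\,d\tau$.
\end{proof}

\begin{theorem}\label{sharp}
Let $B,\tilde B$ be the matrices (\ref{B}) of any pair $G,\tilde G$.

(a) If every nonzero complex linear combination of $B$ and $\tilde B$ has rank
at least $n-1$, then every system (\ref{sys}) has independent integrals
$E_0,\ldots,E_{n-1}$ and is solved by quadratures.

(b) Otherwise there is a system (\ref{sys}) with real rational $k_\xi$ whose
Hamiltonian $H$ does not have $n$ independent meromorphic integrals in
involution on the complex phase space.
\end{theorem}

\begin{proof}
Part (a) is Corollary \ref{HJ}.

For (b) we use the theorem of Morales-Ruiz and Ramis \cite{MR}. If such
integrals exist near a phase curve $\Gamma$, then the differential Galois group
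of the variational equation along $\Gamma$ has an abelian identity component. In
particular, the monodromy group has an abelian subgroup of finite index.

Take $a$ with $\nu_a\ge2$ and a generic real point $q^0$. The superscript $0$
denotes values at $q^0$. Let
\[
I(z)=\frac{z^2-z+1}{4z^2(z-1)^2},\qquad
\vartheta(z)=I(z)\,\frac{S(z,Z_2^0,\ldots,Z_{\nu_a}^0)}{1+\delta_2(Z_2^0)^2}\bigg|_{\ep=0}.
\]
In Theorem \ref{main} choose
\[
V_a=\big[\ep^{-r_2}\,\vartheta(\zeta_1)\,(\zeta_2-\zeta_2^0)^2\big]_- .
\]
Expanding $\zeta_2^0$ in $\ep$ shows that this has the form (\ref{sepa}). If $a$
is not real, take the conjugate expression for $V_{\bar a}$. If $a$ is real and
$\zeta_1$ is purely imaginary, replace $I(z)$ by $-I(-iz)$; this only rotates
the variable $z$ below. Set all other functions equal to zero. The resulting
$k_\xi$ is rational and real. (The constant absorbed in Section 3 is real for
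the normal forms chosen in Section 2.)

The level sets of each $\zeta_j$ are open parts of affine subspaces, since they
are given by $x_j=\zeta_j^0x_0$. Let $p^0$ be a nonzero complex multiple of the
coordinate vector $\partial/\partial Z_1$ at $q^0$. Along the line $q^0+tp^0$
all the $\zeta_j$ are then constant, except the $\zeta_1$ that belongs to $a$.
So $k_\xi$ vanishes to second order on this line, the force vanishes on it, and
the line is a solution. Let $\Gamma$ be the corresponding phase curve, with the
finitely many singular points removed.

The function $z=Z_1$ is a non-constant fractional linear function of $t$. It
identifies $\Gamma$ with a sphere with finitely many punctures. The derivative
$dz/dt_a$ is constant on $\Gamma$, and we scale $p^0$ to make it $1$. Equation
(\ref{coreeq}) is now an identity between rational functions, so it holds along
all of $\Gamma$. Its second component is
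\[
\frac{d^2Z_2}{dt_a^2}=-\frac{1+\delta_2Z_2^2}{S}\bigg|_{\ep=0}\vartheta(Z_1)(Z_2-Z_2^0)
+O\big((Z_2-Z_2^0)^2\big).
\]
Hence the variation $y$ of $Z_2$ satisfies $d^2y/dz^2+I(z)y=0$, and this
equation is a quotient of the full variational equation. It is the normal form
of the hypergeometric equation with parameters $(\frac12,\frac12,1)$. Its
projective monodromy group is the principal congruence subgroup of level two in
$PSL_2(\mathbf Z)$, which is free of rank two. Further punctures do not change
this group. It has no abelian subgroup of finite index, which proves (b).
\end{proof}

The reduction to cores does not need flatness. After a change of time, a
bi-cofactor system on a pseudo-Riemannian manifold is described by a metric
$\mathsf g$, a self-adjoint operator $L$ with
\[
\nabla_XL=\tfrac12\big(X\otimes d\tr L+(X\otimes d\tr L)^*\big),
\]
and a solution $k_\xi$ of (\ref{fund}). The coefficients of
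$E_\xi=\chi\,\mathsf g^{-1}((\xi-L^*)^{-1}\eta,\eta)+k_\xi$ are in involution,
and $H$ is the leading one \cite{CS,Be}.

\begin{theorem}\label{curved}
Every such system reduces by quadratures to autonomous systems of second order
equations, one for each constant eigenvalue $a$ of $L$, consisting of
$\dim\ker(L-a)$ equations.
\end{theorem}

\begin{proof}
We use the following result of \cite[\S\S1.2, 1.3]{BM}. Near a point where the
Jordan type of $L$ is constant, the manifold is a product
$\mathcal M_1\times\mathcal M_2$ with
\[
L=L_1\oplus L_2,\qquad\chi=\chi_1c,\qquad
\mathsf g=\mathsf h_1c(L_1)\oplus\mathsf h_2\chi_1(L_2).
\]
Here $\mathsf h_i$ and $L_i$ live on $\mathcal M_i$, and $\chi_1$, $c$ are the
characteristic polynomials of $L_1$, $L_2$. The operator $L_1$ carries the
non-constant eigenvalues and has one Jordan block for each. The operator $L_2$
carries the constant ones and is parallel for $\mathsf h_2$.

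\emph{Splitting of the integrals.} The kinetic part of $E_\xi$ is congruent to
\[
\chi_1\,\mathsf h_1^{-1}((\xi-L_1^*)^{-1}\eta,\eta)\pmod{\chi_1},\qquad
c\,\mathsf h_2^{-1}((\xi-L_2^*)^{-1}\eta,\eta)\pmod c .
\]
Since $\xi-L_2$ is invertible modulo $\chi_1$, equation (\ref{fund}) shows that
the remainder of $k_\xi$ modulo $\chi_1$ is constant along $\mathcal M_2$.
Likewise its remainder modulo $c$ is constant along $\mathcal M_1$. So the
remainders $E^{(1)}$ and $E^{(2)}$ of $E_\xi$ modulo $\chi_1$ and $c$ live on
$T^*\mathcal M_1$ and $T^*\mathcal M_2$ respectively.

\emph{Motion on $\mathcal M_1$.} Write $E_\xi=E^{(2)}+c\Psi$. Since $c$ is
constant, the coefficients of $E^{(2)}$ and $\Psi$ are commuting integrals.
Moreover $\Psi\equiv(E^{(1)}-E^{(2)})/c$ modulo $\chi_1$. With $E^{(2)}$ frozen,
the $\dim\mathcal M_1$ coefficients of $\Psi$ therefore commute on
$T^*\mathcal M_1$, and $H$ is the leading one. Their derivatives in $\eta$ are
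independent wherever $\mathsf h_1^{-1}\eta$ is a cyclic vector of $L_1$. By
Liouville's theorem the motion on $\mathcal M_1$ is found by quadratures. So
$\chi_1$ becomes a known function of $\tau$.

\emph{Motion on $\mathcal M_2$.} Writing $H$ as the sum of the residues of
$E_\xi/\chi$, we see that this motion has the Lagrangian
\[
\mathsf h_2(\chi_1(L_2)v,v)-\sum_a\Res(V_a/\chi_1),\qquad V_a=[k_\xi/c]_- .
\]
An operator that is parallel for a torsion-free connection has a constant matrix
in suitable coordinates \cite{LL}. So there are complex coordinates
$\zeta_j\in\mathcal J_{r_j}$, $j=1,\ldots,\dim\ker(L-a)$, on which $L_2$ acts as
$a+\ep$. In these coordinates the Christoffel operators $\Gamma_X$ commute with
$L_2$. Since $\Gamma_XY=\Gamma_YX$, it follows that
$\Gamma_{L_2X}=L_2\Gamma_X$.

Let $e_j$ be the generator of $\mathcal J_{r_j}$, and put
$\mathsf h_{jl}=\mathsf h_2((\xi-L_2)^{-1}e_j,e_l)$. This is a principal part at
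$a$ of order at most $\min(r_j,r_l)$. Its derivative along $(\xi-L_2)X$ is
$\mathsf h_2(\Gamma_Xe_j,e_l)+\mathsf h_2(e_j,\Gamma_Xe_l)$, which has no pole.
As in the proof of Lemma \ref{lemV}, Lemma \ref{nil} applies to $\mathsf h_{jl}$
and to $V_a$. The Lagrangian is thus a sum over $a$ of uncoupled terms
\[
\Res\sum_s\ep^{-s}\Big(\rho\sum_{j,l}\mathsf h_{jl,s}(\zeta)\,\partial_\tau\zeta_j\,\partial_\tau\zeta_l
-\frac{w_s(\zeta)}{\rho}\Big),\qquad\rho=\chi_1(a+\ep),
\]
where the $s$-th term involves only the variables with $r_j\ge s$. (For the
metric part this is Boubel's normal form \cite{Bo}.)

Form the Euler-Lagrange expression of the sum under the residue with respect to
$\zeta_j$, and multiply it by $\frac12\rho\,\ep^{r_j}$. The equations of motion
say that the result vanishes modulo $\ep^{r_j}$. The result is analytic in
$\ep$, and it contains $\tau$ only through the operator $\rho\,\partial_\tau$.
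At $\ep=0$ the matrix in front of $(\rho\,\partial_\tau)^2\zeta_l$ is
$\mathsf h_2((L_2-a)^{r_j-1}e_j,e_l)$. This is the matrix of the pairing between
the kernel and the cokernel of the self-adjoint operator $L_2-a$, so it is
invertible. At $\ep=0$ we therefore get an autonomous system for the
$\zeta_j(0)$ in the time $\int d\tau/\chi_1(a)$. As in Theorem \ref{core}, we
solve the equations in power series by Lemma \ref{jets} and truncate.
\end{proof}

\section{Examples}

Only the pencil matters, so below we allow a singular $G$. One may replace it by
$G+\tilde G$.

The first example is a singular pencil. Let $\tilde G$ be the constant matrix of
the Minkowski form $r^2=2q_1q_2+q_3^2+\cdots+q_n^2$, and let
$G=\beta q^T+q\beta^T$ with $\beta=(0,1,0,\ldots,0)^T$. Then
$\chi=\xi^{n-2}(\xi+q_1)^2$. We are in case (S) with $d=1$, $u=z+q_1$ and $A=0$,
so that
\[
\lambda=-q_1,\qquad\sigma^2=-r^2/q_1,\qquad\zeta_j=q_{j+2}/q_1 .
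\]
By (\ref{sepS}) and (\ref{H}), the bi-cofactor systems of this pencil are
exactly the systems $\ddot q=-\tilde G\nabla U$ with
\[
U=g(q_1)+\frac{h(q_1)}{r}+\frac1{q_1^2}\,w\Big(\frac{q_3}{q_1},\ldots,\frac{q_n}{q_1}\Big)
\]
and arbitrary $g,h,w$. The middle term is a Kepler potential whose charge
depends on a null coordinate. The core is $d^2Z/dt_0^2=-\nabla w(Z)$ with
$dt_0=dt/q_1^2$. Since $\rank B=2$, all these systems are integrable if and only
if $n\le3$.

The second example has a constant root with a Jordan block. Let $n=3$ and
\[
G=-\begin{pmatrix}0&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\tilde G=\begin{pmatrix}0&1&-q_1\\1&0&-q_2\\-q_1&-q_2&-2q_3\end{pmatrix}.
\]
This is case (R) with the single eigenvalue $a=0$ and $r_0=r_1=2$. The
components of $x$ are $x_0=1+\ep q_3$ and $x_1=q_1+\ep q_2$. Hence $m=c=\xi^2$
and
\[
\lambda=-\frac{1+q_1^2}{2(q_3+q_1q_2)},\qquad\zeta_1=q_1+\ep(q_2-q_1q_3).
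\]
The roots of $\chi$ are $\lambda,0,0$. Since $\rho_0=\ep-\lambda$, formula
(\ref{H}) gives the general quasi-potential
\[
\tilde k=g(\lambda)-\frac{w_1(q_1)+(q_2-q_1q_3)\,w_2'(q_1)}{\lambda}-\frac{w_2(q_1)}{\lambda^2}.
\]
The core is $\ddot q_1=-\frac12w_2'(q_1)$. So the system is driven, with two
driven coordinates but only one non-constant root. Corollary \ref{HJ} integrates
it for all $g,w_1,w_2$.

Finally, take $n=5$ and a regular pencil with one eigenvalue and
$(r_0,r_1,r_2)=(3,2,1)$. Its core is
\[
\frac{d^2Z_1}{dt_a^2}=-\frac12w_2'(Z_1),\qquad
\frac{d^2Z_2}{dt_a^2}=-\frac12\frac{\partial w_1}{\partial Z_2}(Z_1,Z_2).
\]
For $w_2=0$ the variable $Z_1$ is linear in $t_a$. Thus every time-dependent
Newton equation with one degree of freedom occurs inside a bi-cofactor system of
this pencil.

\section{Conclusions}

The integration of a bi-cofactor system is governed by the constant pencil
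$B+\xi\tilde B$. The separation theorem of \cite{MB} covers the regular pencils
whose rank never drops below $n$. We have shown that an explicit complete
integral exists for all pencils, regular or singular, whose rank never drops
below $n-1$, and that this bound is sharp. For the remaining pencils we have
found all the forces and isolated the smaller Newton systems on which
solvability depends.

On curved spaces we proved the reduction to cores, but neither explicit
coordinates nor a non-integrability statement. The behaviour of the coordinates
at points where roots collide has not been studied here.

\begin{thebibliography}{99}
\bibitem{RML} S. Rauch-Wojciechowski, K. Marciniak, H. Lundmark,
Quasi-Lagrangian systems of Newton equations, J. Math. Phys. 40 (1999) 6366.
\bibitem{Lu} H. Lundmark, Higher-dimensional integrable Newton systems with
quadratic integrals of motion, Stud. Appl. Math. 110 (2003) 257.
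\bibitem{MB} K. Marciniak, M. B\l aszak, Separation of variables in
quasi-potential systems of bi-cofactor form, arXiv:nlin/0201058.
\bibitem{RW} S. Rauch-Wojciechowski, C. Waksj\"o, St\"ackel separability for
Newton systems of cofactor type, arXiv:nlin/0309048.
\bibitem{CS} M. Crampin, W. Sarlet, A class of nonconservative Lagrangian
systems on Riemannian manifolds, J. Math. Phys. 42 (2001) 4313.
\bibitem{Be} S. Benenti, Special symmetric two-tensors, equivalent dynamical
systems, cofactor and bi-cofactor systems, Acta Appl. Math. 87 (2005) 33.
\bibitem{LR} H. Lundmark, S. Rauch-Wojciechowski, Driven Newton equations and
separable time-dependent potentials, J. Math. Phys. 43 (2002) 6166.
\bibitem{SW} W. Sarlet, G. Waeyaert, Driven cofactor systems and Hamilton-Jacobi
separability, arXiv:1109.4274.
\bibitem{RM} K. Rajaratnam, R. G. McLenaghan, Concircular tensors in spaces of
constant curvature, arXiv:1404.2847; Killing tensors, warped products and the
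orthogonal separation of the Hamilton-Jacobi equation, arXiv:1404.3161.
\bibitem{To} P. Topalov, Geodesic compatibility and integrability of geodesic
flows, J. Math. Phys. 44 (2003) 913.
\bibitem{BKM1} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, Applications of
Nijenhuis geometry V, arXiv:2306.13238.
\bibitem{BKM2} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, St\"ackel problem
for non-diagonal Killing tensors, arXiv:2512.17609.
\bibitem{BKM3} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, Duality of
operator Frobenius algebras and solution of Eisenhart-St\"ackel problem in the
non-diagonal case, arXiv:2604.03195.
\bibitem{BM} A. V. Bolsinov, V. S. Matveev, Local normal forms for geodesically
equivalent pseudo-Riemannian metrics, Trans. Amer. Math. Soc. 367 (2015) 6719;
arXiv:1301.2492.
\bibitem{Bo} C. Boubel, On the algebra of parallel endomorphisms of a
pseudo-Riemannian metric, J. Differential Geom. 99 (2015) 77.
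\bibitem{Th} R. C. Thompson, Pencils of complex and real symmetric and skew
matrices, Linear Algebra Appl. 147 (1991) 323.
\bibitem{Al} A. Albouy, Projective dynamics and first integrals, Regul. Chaotic
Dyn. 20 (2015) 247.
\bibitem{Mo} J. Moser, Geometry of quadrics and spectral theory, in: The Chern
Symposium 1979, Springer, 1980, p. 147.
\bibitem{MR} J. J. Morales-Ruiz, J.-P. Ramis, Galoisian obstructions to
integrability of Hamiltonian systems, Methods Appl. Anal. 8 (2001) 33.
\bibitem{LL} J. Lehmann-Lejeune, Int\'egrabilit\'e des $G$-structures d\'efinies
par une 1-forme 0-d\'eformable \`a valeurs dans le fibr\'e tangent, Ann. Inst.
Fourier 16 (1966) 329; see also G. Thompson, The integrability of a field of
endomorphisms, Math. Bohem. 127 (2002) 605.
\end{thebibliography}

\end{document}
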